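\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\newword}[1]{\textsl{#1}}
\newcommand{\angles}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The symplectic stadium]{The symplectic billiard in the stadium\\ is Bernoulli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Symplectic billiards are the analogue of ordinary billiards in which the area of an inscribed polygon takes the place of its perimeter. Computer experiments suggest that the symplectic billiard in a stadium is chaotic, and Tabachnikov asked whether this is true. We prove that it is, for every length of the flat sides: the map has a positive Lyapunov exponent almost everywhere, is ergodic, and is isomorphic to a Bernoulli shift. In suitable frames its differential is, up to sign, a product of nonnegative shears, and every passage from one semicircle to the other expands by a definite factor. The same conclusions hold for the convex hull of any two distinct translates of an ellipse.
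\end{abstract}

\thanks{\emph{2020 Math.~Subj.~Class.}: 37C83; 37D25; 37A25}

\maketitle

\section{Preliminaries}

A \newword{table} is a compact convex subset $K$ of the plane with nonempty interior and $C^1$ boundary. We orient $\partial K$ counterclockwise, set $e(\theta)=(\cos\theta,\sin\theta)$, and write $\tau_x=e(\theta(x))$ for the unit tangent vector at $x\in\partial K$. Square brackets denote the determinant of two vectors. The \newword{phase space}
$$
P=\{(x,y)\in\partial K\times\partial K:[\tau_x,\tau_y]>0\}
$$
is an open connected subset of a torus, and its elements are called \newword{states}.

If $(x,y)$ is a state, then $\tau_y$ points into $K$ at $x$. The half-line from $x$ in the direction $\tau_y$ therefore leaves $K$ transversally at a single point $z$, and $(y,z)$ is again a state. The \newword{symplectic billiard map} of Albers and Tabachnikov~\cite{AT} is $T(x,y)=(y,z)$. It is a homeomorphism of $P$, it commutes with orientation-preserving affine changes of the table, and it preserves the finite measure
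$$
d\mu=[\tau_x,\tau_y]\,ds(x)\,ds(y),
$$
where $s$ is arc length. We write orbits as sequences of boundary points, so that $T^j(x_0,x_1)=(x_j,x_{j+1})$. Periodic orbits are the inscribed polygons of critical area.

For $\ell>0$, the \newword{stadium} $K_\ell$ is the convex hull of the unit disks centered at $(\pm\ell,0)$. Its boundary consists of two open semicircles (the \newword{arcs}), two open horizontal segments (the \newword{flats}), and the four \newword{junctions} $(\pm\ell,\pm1)$.

We say that $T$ is \newword{Bernoulli} if, after normalizing $\mu$, it is measure-theoretically isomorphic to a two-sided Bernoulli shift. We shall use Pesin theory for maps with singularities, in the following form. Statements (K1), (K2) and the K-property in (K3) are from Katok and Strelcyn~\cite[Parts~I and~II]{KS}. The passage from the K-property to the Bernoulli property is in~\cite{CH}; see also~\cite{OW}.

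\begin{theorem}\label{KS}
Let $M$ be a finite disjoint union of bounded open subsets of $\Rbb^2$, let $S^+,S^-$ be closed subsets of $\overline M$ containing $\partial M$, and let $T:M\setminus S^+\to M\setminus S^-$ be an area-preserving $C^2$ diffeomorphism. Assume that, for some $C,a>0$, the $\eps$-neighborhood of $S^+\cup S^-$ has area at most $C\eps$ for all small $\eps$, and that the first and second derivatives of $T^{\pm1}$ at $w$ are bounded by $C\dist(w,S^\pm)^{-a}$. Assume also that the Lyapunov exponents are nonzero almost everywhere. Then:
\begin{itemize}
\item[(K1)] Almost every $w$ is an interior point of a $C^1$ arc $W^u_{\rm loc}(w)$, depending measurably on $w$, near which all $T^{-n}$, $n\ge0$, are smooth, and whose images under $T^{-n}$ have length tending to $0$. There are analogous arcs $W^s_{\rm loc}(w)$ for the forward iterates.
\item[(K2)] If $Z$ has area $0$, then $Z\cap W^u_{\rm loc}(w)$ has length $0$ for almost every $w$. If $\gamma$ is a $C^1$ arc and $Z\subset\gamma$ has length $0$, then the points $w$ such that $W^s_{\rm loc}(w)$ meets $\gamma$ transversally at a point of $Z$ form a set of area $0$.
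\item[(K3)] If all positive powers of $T$ are ergodic, then $T$ has the K-property and is Bernoulli.
\end{itemize}
\end{theorem}

\section{Statement of the result}

In the problem list~\cite[Tabachnikov's Problem~3, Question~3]{Problems} it is asked whether the symplectic billiard dynamics in the stadium is chaotic, as it appears to be numerically. We answer this affirmatively. Set
$$
t_0=\min\Bigl\{1,\frac{2\ell^2}{\sqrt{1+\ell^2}}\Bigr\},\qquad\rho=1+t_0.
$$

\begin{theorem}\label{main}
For every $\ell>0$, the symplectic billiard map $T$ of $K_\ell$ has the following properties with respect to $\mu$:
\begin{enumerate}
\item its Lyapunov exponents are almost everywhere equal to $\pm\lambda$, where
$$
\lambda\ge\frac{2\log\rho}{\pi+4\ell}>0;
$$
\item every positive power of $T$ is ergodic;
\item $T$ is Bernoulli; in particular, it is mixing and has positive entropy.
\end{enumerate}
\end{theorem}

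The convex hull of two distinct translates of an ellipse is an affine image of some $K_\ell$, so the theorem covers these tables too. It also shows that $T^2$ is Bernoulli. By~\cite{ACT}, this square is the Minkowski billiard map of the pair $(K_\ell,K_\ell)$, in the symplectic convention of that paper.

We know of no earlier table whose symplectic billiard map has been proved to be ergodic, or to have nonzero exponents almost everywhere. The closest results are these.
\begin{enumerate}
\item Albers and Tabachnikov~\cite{AT} proved that a smooth table of positive curvature has caustics near the boundary, which rules out ergodicity. They also proved that a point of zero curvature destroys all caustics. The absence of caustics does not exclude elliptic islands.
\item Baracco, Bernardi and Gaiv\~ao~\cite{BBG} proved that a generic smooth strongly convex table has positive topological entropy. This gives no information on the behavior of $\mu$-typical orbits.
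\item Polygonal tables are studied in~\cite{AT,ABSST,ALW}. For several families of polygons all orbits are periodic.
\end{enumerate}

The model for Theorem~\ref{main} is Bunimovich's theorem on the ordinary billiard in the stadium~\cite{Bun}; see~\cite{CM} for a full account. The two maps are different: as noted in~\cite{ALW}, the ordinary billiard arises when the symplectic rule is played on a pair of tables, one of which is a disk. We obtain hyperbolicity by Wojtkowski's method of invariant cones~\cite{W85,W86}. For ergodicity we follow Sinai's scheme~\cite{Sinai}, with the overlapping squares and the tail estimate of Liverani and Wojtkowski~\cite{LW}. General criteria of this kind are given in~\cite{LW,DM}. We give a direct proof, because the uniform expansion found below makes it short.

\section{Charts and crossings}

We fix $\ell$ and write $K=K_\ell$. A state is \newword{regular} if neither of its points is a junction, and an orbit segment is \newword{regular} if all its states are. Almost every orbit is regular. The tangent is horizontal on the flats and at the junctions, so at least one point of every state lies on an arc. According to the pieces of $\partial K$ containing $x$ and $y$, the regular states $(x,y)$ fall into eight open \newword{cells}:
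\begin{itemize}
\item four of \newword{type A}, where both points are on arcs;
\item two of \newword{type F}, where $x$ is on a flat;
\item two of \newword{type G}, where $y$ is on a flat.
\end{itemize}
If $y$ is on a flat and $T(x,y)=(y,z)$, then $z$ is the mirror image of $x$ in the vertical axis, and $\theta(z)=-\theta(x)$. Thus $T$ maps each cell of type G onto a cell of type F.

On a cell of type A or F we use as a chart the coordinates of the oriented line from $x$ to $z$, namely
$$
\beta=\theta(y),\qquad p=[e(\beta),x].
$$
Here $\beta$ ranges over $(0,\pi)$ or $(\pi,2\pi)$. For fixed $\beta$, the point $x$ ranges over an interval on which $p$ is strictly monotone. On a cell of type G we use the chart of the image cell, composed with $T$. Let $M$ be the disjoint union of the eight resulting bounded planar domains. We identify $M$ with the set of regular states, and we measure distances and Lyapunov exponents in these charts.

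Let $b=[\tau_x,\tau_y]$, and describe a tangent vector at $(x,y)$ by the variations $\dot x,\dot y$ of the two arc length parameters. We assign to it the components
\begin{equation}\label{frame}
(\xi,\eta)=\begin{cases}
\bigl(\dot y,\ b(\dot y-\dot x)\bigr)&\text{in type A},\\
\bigl(\dot y,\ -b\dot x\bigr)&\text{in type F},\\
\bigl(-\dot x,\ -b\dot y\bigr)&\text{in type G}.
\end{cases}
\end{equation}
For a point $x$ on an arc let $o(x)$ be the center of that arc, and for $x$ on a flat let $o(x)=x$. On an arc, $o(x)-x$ is the inner unit normal, so $\angles{\tau_y,o(x)-x}=b$. It follows that in types A and F
$$
\xi=d\beta,\qquad\eta=dp+\angles{e(\beta),o(x)}\,d\beta.
$$
In type G the components~\eqref{frame} are those of the image vector under $DT$. Hence $\mu$ is area in the charts, and the norm $\|(\xi,\eta)\|=|\xi|+|\eta|$ is uniformly equivalent to their Euclidean norm. We shall use the cones and the shears
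\begin{gather*}
\Ccal^+=\{\xi\eta\ge0\},\qquad\Ccal^-=\{\xi\eta\le0\},\\
L_t(\xi,\eta)=(\xi,\eta+t\xi),\qquad H_s(\xi,\eta)=(\xi+s\eta,\eta).
\end{gather*}

Consider a regular orbit segment that begins at a state $(x_0,x_1)$ of type A and ends at the next state of type A. We call it a \newword{crossing}, unless $x_0$ and $x_2$ lie on the same arc.

Finally, let $\Bcal$ be the set of states in which one point is on a closed flat and the other is $(\ell+1,0)$ or $(-\ell-1,0)$. These states have period $4$: every other point of the orbit bounces vertically between the flats. The set $\Bcal$ is invariant and null. It consists of four disjoint compact segments in $P$, so $P\setminus\Bcal$ is open and connected.

\section{Proof of Theorem~\ref{main}}

The proof rests on three lemmas. The first gives hyperbolicity, the second controls the singularities, and the third is a local ergodic theorem.

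\begin{lemma}\label{expand}
Let $w,\ldots,T^nw$ be a regular segment containing $m$ crossings.
\begin{itemize}
\item[(a)] In the components~\eqref{frame}, $D_wT^n=\pm(a_{ij})$, where $(a_{ij})$ is a product of shears $L_t,H_s$ with $t,s\ge0$. Moreover $a_{12}\ge m$ and $a_{21}\ge mt_0$.
\item[(b)] $D_wT^n$ maps $\Ccal^+$ into itself and multiplies the norm of every vector of $\Ccal^+$ by at least $\rho^m$. The same holds for its inverse and $\Ccal^-$.
\end{itemize}
Furthermore:
\begin{itemize}
\item[(c)] For every compact $U\subset P\setminus\Bcal$ and every $m$ there is $n$ such that each regular segment of length at least $n$ that begins or ends in $U$ contains at least $m$ crossings.
\end{itemize}
\end{lemma}

\begin{lemma}\label{sing}
Let $\gamma$ be a smooth arc of regular states $(x_0,x_1)$.
\begin{itemize}
\item[(a)] If $x_{-1}$ is a fixed junction along $\gamma$, then $\gamma$ is tangent to $\Ccal^+$.
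\item[(b)] If $x_2$ is a fixed junction along $\gamma$, then $\gamma$ is tangent to the interior of $\Ccal^-$.
\end{itemize}
Furthermore:
\begin{itemize}
\item[(c)] Only countably many orbits $(x_j)$ have junctions at two or more indices.
\end{itemize}
\end{lemma}

Let us check that Theorem~\ref{KS} applies. Take for $S^\pm$ the union of $\partial M$ with the set of $w\in M$ such that $T^{\pm1}w$ is not regular. Then $T:M\setminus S^+\to M\setminus S^-$ is an analytic diffeomorphism. Both $T$ and the cells are semialgebraic in the variables $(\cos\beta,\sin\beta,p)$; we refer to~\cite{BCR} for the basic properties of such sets and maps. So $S^\pm$ is a finite union of points and arcs of finite length, which gives the bound on its neighborhoods. The first and second derivatives of $T^{\pm1}$ are continuous and semialgebraic on $M\setminus S^\pm$. Their supremum over $\{\dist(\cdot,S^\pm)\ge r\}$ is thus dominated by a finite semialgebraic function of $r$, hence by a power of $1/r$. This gives the derivative bounds, and with them the integrability of $\log\|DT^{\pm1}\|$.

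Let $X$ be the set of states at which a crossing begins, and let $\varphi(w)$ be the asymptotic frequency of the visits of the orbit of $w$ to $X$. By the ergodic theorem, the invariant set $\{\varphi=0\}$ meets $X$ in a null set. By Lemma~\ref{expand}(c), almost every orbit visits $X$. Hence $\varphi>0$ almost everywhere. By Lemma~\ref{expand}(b), the upper Lyapunov exponent at $w$ is at least $\varphi(w)\log\rho$, and the lower one is its opposite because area is preserved. All the hypotheses of Theorem~\ref{KS} are therefore satisfied.

\begin{lemma}\label{local}
Let $w\in P\setminus\Bcal$ be such that $T^jw$ is regular for all $j\ge0$. Then some iterate $T^Nw$ has a neighborhood $U$ with the following property: if a measurable set $E$ is invariant under a positive power of $T$, then $\mu(U\cap E)=0$ or $\mu(U\setminus E)=0$.
\end{lemma}

Let $P'$ be the set of states in $P\setminus\Bcal$ whose orbit has a junction at no more than one index. By Lemma~\ref{sing}(c), $P'$ is obtained from the connected surface $P\setminus\Bcal$ by deleting a countable set. So $P'$ is connected and has full measure.

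Let $E$ be invariant under a positive power of $T$, and let $w\in P'$. Some iterate of $w$ satisfies the hypothesis of Lemma~\ref{local}, so some $T^iw$ has a neighborhood $U$ as in that lemma. Apply the lemma to $T^iE$. Since $T$ is a measure-preserving homeomorphism of all of $P$, the set $T^{-i}U$ is a neighborhood of $w$ in which $E$ has either zero or full measure. The two alternatives define disjoint open subsets of $P'$, so one of them holds throughout $P'$. This proves (2), and (3) follows from (K3).

By ergodicity the exponents are constant and $\varphi=\mu(X)/\mu(P)$ almost everywhere. Up to a null set, $X$ consists of the lines that leave one of the two half-disks through its vertical diameter. Hence
$$
\mu(X)=2\int_{\pi/2}^{3\pi/2}2|\cos\beta|\,d\beta=8.
$$
The cells of types A and F together have area $\int_0^{2\pi}(2+2\ell|\sin\beta|)\,d\beta=4\pi+8\ell$. Those of type G have the same area as those of type F, which is $8\ell$. Thus $\varphi=8/(4\pi+16\ell)$, and (1) follows. It remains to prove the three lemmas.

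\section{Proof of Lemma~\ref{expand}}

Consider one step $(x,y)\mapsto(y,z)$ between regular states. If $y$ is on a flat, then $DT$ is the identity in the components~\eqref{frame}. So let $y$ be on an arc, and put
$$
b=[\tau_x,\tau_y],\qquad b'=[\tau_y,\tau_z],\qquad d=|z-x|.
$$
We have $z-x=d\tau_y$, and the curvature at $y$ is $1$. Differentiating $[z-x,\tau_y]=0$ gives
\begin{equation}\label{jacobi}
b\,\dot x+b'\,\dot z=d\,\dot y.
\end{equation}
Let $\epsilon_x$ be $1$ if $x$ is on an arc and $0$ otherwise, and define $\epsilon_z$ likewise. Set
$$
t=d-\epsilon_xb-\epsilon_zb'=\angles{\tau_y,o(z)-o(x)}.
$$
Since $\xi=\dot y$ and $\eta=\epsilon_xb\dot y-b\dot x$, equation~\eqref{jacobi} reads $b'\dot z=\eta+(d-\epsilon_xb)\xi$. If $z$ is on a flat, the image vector has components $(-\dot y,-b'\dot z)=-(\xi,\eta+t\xi)$. If $z$ is on an arc, its components are
$$
\eta'=b'(\dot z-\dot y)=\eta+t\xi,\qquad\xi'=\dot z=\xi+\eta'/b'.
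$$
In summary,
\begin{equation}\label{step}
DT=\begin{cases}
-L_t&\text{if $z$ is on a flat},\\
H_{1/b'}L_t&\text{if $z$ is on an arc}.
\end{cases}
\end{equation}

If $x$ and $z$ are on the same arc, then $t=0$. Otherwise they are on different pieces of $\partial K$, and each coordinate of the vector $(\Delta_1,\Delta_2)=o(z)-o(x)$ either vanishes or has the sign of the corresponding coordinate of $z-x$. Indeed, $o$ moves a point of the right arc to $(\ell,0)$ and a point of the left arc to $(-\ell,0)$, while the flats lie at the extreme heights $\pm1$ and between the abscissas $\pm\ell$. Therefore
\begin{equation}\label{length}
t=|\Delta_1|\,|\cos\beta|+|\Delta_2|\,|\sin\beta|\ge0,\qquad\beta=\theta(y).
\end{equation}
This proves the first assertion of (a).

Now take a crossing that begins at $(x_0,x_1)$. For some $k\ge0$ the points $x_2,\ldots,x_{2k}$ are on flats and $x_{2k+2}$ is on an arc. The points $x_1,x_3,\ldots,x_{2k+1}$ are on arcs, and their angles are alternately $\beta$ and $-\beta$, where $\beta=\theta(x_1)$. So the points $x_0,x_2,\ldots,x_{2k+2}$ move monotonically in the horizontal direction, from one arc to the other. By~\eqref{step} and~\eqref{length}, the differential along the crossing is
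$$
\pm H_sL_t,\qquad s\ge1,\quad t=2\ell|\cos\beta|+2k|\sin\beta|.
$$
If $k\ge1$, then $t\ge2\min\{\ell,1\}\ge t_0$. If $k=0$, the chord $x_0x_2$ has horizontal extent at least $2\ell$ and vertical extent at most $2$. Then $|\cos\beta|\ge\ell/\sqrt{1+\ell^2}$, and again $t\ge t_0$. An off-diagonal entry of a product of nonnegative shears is at least the sum of the corresponding entries of the factors. This completes the proof of (a).

A nonnegative shear preserves $\Ccal^+$ and does not decrease the norm there, and its inverse does the same on $\Ccal^-$. For $\xi,\eta\ge0$, $s\ge1$ and $t\ge t_0$, both $\|H_sL_t(\xi,\eta)\|$ and $\|(H_sL_t)^{-1}(\xi,-\eta)\|$ are at least
$$
(1+t)\xi+2\eta\ge\rho(\xi+\eta).
$$
This proves (b).

For (c), consider two kinds of regular segments, which we call \newword{runs}.
\begin{itemize}
\item[(i)] All states are of type A and there is no crossing. Each $x_{j+2}$ is then on the same arc as $x_j$. Hence the angle $\delta=\theta(x_{j+1})-\theta(x_j)\in(0,\pi)$ is constant along the run. The points $x_j,x_{j+2},\ldots$ advance monotonically along one semicircle, by steps of size $2\min\{\delta,\pi-\delta\}$.
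\item[(ii)] All states are of type F or G. The points on arcs then have angles $\pm\beta$ for a fixed $\beta$. The points on flats advance monotonically in the horizontal direction, by steps of size $2|\cot\beta|$.
\end{itemize}
On a compact subset of $P\setminus\Bcal$, the step sizes in (i) and (ii) are bounded away from $0$. So the runs that begin or end in such a set have bounded length. Starting from any state, a regular orbit completes a crossing after at most a run of kind (ii), a run of kind (i), another run of kind (ii), and three connecting steps. The same is true backwards. Every finite union of iterates of $U$ is again compact and disjoint from $\Bcal$, so (c) follows by induction on the number of runs.

\section{Proof of Lemma~\ref{sing}}

Let $x,y,z$ be consecutive points of an orbit, with $x$ or $z$ a junction. Then $y$ is on an arc, and~\eqref{jacobi} holds for variations that keep that junction fixed. If $x$ is on an arc, the chord from $x$ in the direction $\tau_y$ of the unit disk centered at $o(x)$ has length $2b$ and lies in $K$. Hence $d\ge2b$. In the same way, $d\ge2b'$ if $z$ is on an arc.

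For (a), we have $\dot x=0$ and $b'\dot z=d\dot y$. By~\eqref{frame}, the tangent vector at $(y,z)$ is
$$
\dot y\,(d/b',\ d-b')\quad\text{in type A},\qquad-\dot y\,(1,\ d)\quad\text{in type G}.
$$
Both lie in $\Ccal^+$. For (b), we have $\dot z=0$ and $b\dot x=d\dot y$, and the tangent vector at $(x,y)$ is
$$
\dot y\,(1,\ b-d)\quad\text{in type A},\qquad\dot y\,(1,\ -d)\quad\text{in type F}.
$$
Both lie in the interior of $\Ccal^-$.

For (c), it suffices to fix $j\ge1$ and two junctions, and to show that finitely many orbits have these junctions as $x_0$ and $x_j$, with no junction in between. The case $j=1$ does not occur. If $j=2$, then $x_1$ is on an arc and is determined by the direction of $x_2-x_0$. If $j\ge3$, the states $(x_1,x_2)$ in question form a semialgebraic set. If this set were infinite, it would contain a smooth arc $\gamma$. By (a), $\gamma$ would be tangent to $\Ccal^+$, and so would $T^{j-3}\gamma$ by Lemma~\ref{expand}(b). This contradicts (b), applied to $T^{j-3}\gamma$.

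\section{Proof of Lemma~\ref{local}}

\subsection*{Stable and unstable arcs}
An \newword{unstable arc of $v$} is a subarc of $T^nW^u_{\rm loc}(T^{-n}v)$, for some $n\ge0$, that contains $v$ and consists of states whose backward iterates, including the state itself, are all regular. \newword{Stable arcs} are defined symmetrically. The backward images of an unstable arc have length tending to $0$. By Lemma~\ref{expand}(b), the arc and its backward images are therefore tangent to $\Ccal^+$. Likewise, a stable arc and its forward images are tangent to $\Ccal^-$. Since $T^{\pm n}$ is a local diffeomorphism along regular segments, (K2) remains true for stable and unstable arcs.

Let $E$ be invariant under $T^r$, and let $f$ be its indicator function. There are functions $f^u$ and $f^s$, both equal to $f$ almost everywhere, that are constant along unstable and along stable arcs, respectively. This is Hopf's observation. To obtain $f^s$, approximate $f$ in $L^1$, with summable errors, by continuous functions of compact support in $M$. Take their upper forward Birkhoff averages under $T^r$, and then the upper limit of these. Backward averages give $f^u$.

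\subsection*{Choice of the neighborhood}
Fix $m_0$ with $m_0^2t_0\ge200$. By Lemma~\ref{expand}(c) there are $N,N'$ such that, with $w_0=T^Nw$, the segment from $w$ to $w_0$ and the segment from $w_0$ to $T^{N'}w_0$ each contain at least $m_0$ crossings.

The edges of the cone $DT^N\Ccal^+$ at $w_0$ are spanned by the columns of the matrix $(a_{ij})$ in Lemma~\ref{expand}(a). The ratio of their slopes is
$$
\frac{a_{11}a_{22}}{a_{12}a_{21}}=1+\frac1{a_{12}a_{21}}\le1+\frac1{200}.
$$
So the slopes of this cone lie in $[\sigma,(1+\frac1{200})\sigma]$ for some $\sigma>0$. In the same way, those of $DT^{-N'}\Ccal^-$ at $w_0$ lie in $[-(1+\frac1{200})\sigma',-\sigma']$ for some $\sigma'>0$. Make an affine change of the chart at $w_0$, taking the vectors with components $(1,\sigma)$ and $(1,-\sigma')$ as the horizontal and vertical basis vectors. A vector $(1,\varsigma)$ of the first cone then has slope of absolute value $(\varsigma-\sigma)/(\varsigma+\sigma')\le\frac1{200}$. The second cone is equally close to the vertical.

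Set $\kappa=1/100$. By continuity, $w_0$ has an open semialgebraic neighborhood $V$, with compact closure in $M\setminus\Bcal$, such that:
\begin{itemize}
\item $T^jv$ is regular for all $v\in V$ and $-N\le j\le N'$;
\item on $V$, the cone $DT^N\Ccal^+$ has slopes at most $\kappa$ with respect to the horizontal, and $DT^{-N'}\Ccal^-$ has slopes at most $\kappa$ with respect to the vertical.
\end{itemize}
Thus unstable arcs in $V$ are graphs of $\kappa$-Lipschitz functions over the horizontal axis, and stable arcs are such graphs over the vertical axis. Let $U\subset V$ be a closed square centered at $w_0$, with sides parallel to these axes. We rescale so that $U=[0,1]^2$. On $U$ the measure $\mu$ is a constant multiple of area, which we denote by $|\cdot|$. The constants $C_i$ below depend only on $U$ and these coordinates.

Let $\eps=1/L$, with $L$ a large integer. The squares $R\subset U$ of side $\eps$ with vertices in $(\eps/2)\Zbb^2$ form a $(2L-1)\times(2L-1)$ array, in which neighbors overlap by one half. Let $R^u$ be the set of $v\in R$ having an unstable arc that lies in $R$ and joins its left and right sides. Define $R^s$ likewise, with stable arcs joining the top and the bottom. We call $R$ \newword{good} if both $R^u$ and $R^s$ have area greater than $\frac34\eps^2$, and \newword{bad} otherwise.

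\subsection*{Few squares are bad}
We claim that the number of bad squares is $o(L)$. We count those in which $R^u$ is too small. The count for $R^s$ is the same with time reversed, using Lemma~\ref{sing}(b) in place of Lemma~\ref{sing}(a).

We first determine how an unstable arc can stop. For almost every $v\in R$, Poincar\'e recurrence gives $h>0$ and arbitrarily large $n$ such that $W^u_{\rm loc}(T^{-n}v)$ extends for length at least $h$ on both sides of $T^{-n}v$. Follow one of its two halves, stopping at the first point, if any, for which one of the iterates $0,\ldots,n$ is not regular. Before that point all states have the same sequence of cells up to time $n$. So $T^n$ stretches this piece by at least $\rho^m$, where $m$ is the number of crossings between $T^{-n}v$ and $v$. By Lemma~\ref{expand}(c), $m\to\infty$ as $n\to\infty$. Since a Lipschitz graph in $R$ has bounded length, for large $n$ the image of each half either leaves $R$ or stops in $R$.

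Consequently, for almost every $v\in R\setminus R^u$, one of the following holds:
\begin{itemize}
\item[(1)] $v$ is within $\kappa\eps$ of the top or the bottom of $R$;
\item[(2)] there is an arc $\gamma\subset R$ from $v$ to a point $v'$ such that $\gamma\setminus\{v'\}$ is an unstable arc of $v$, and $T^{-k}v'$ is not regular for some $k>N$.
\end{itemize}
The points in (1) have area at most $2\kappa\eps^2$. In (2) we take $k$ minimal. Fix $m_1\ge1$, and let $k_1$ be given by Lemma~\ref{expand}(c) for $U$ and $m_1$. We treat separately the cases $k\le k_1$ and $k>k_1$.

\smallskip
\emph{The case $k\le k_1$.} Let $\Sigma$ be the set of $v'\in V$ such that $T^{-k}v'$ is not regular for some $k\le k_1$. This set is semialgebraic and null. It is therefore a finite disjoint union of points and smooth open arcs, and we may arrange that on each arc the least such $k$, and the junction $x_{-k}$, are constant. Apply Lemma~\ref{sing}(a) to the image of such an arc under $T^{-(k-1)}$. Since $k-1\ge N$, the arc is tangent to $DT^N\Ccal^+$. So it is the graph of a $\kappa$-Lipschitz function over an open interval.

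Only $O(1)$ squares contain one of the isolated points, or come within $2\eps$ of an end of an arc. If $g_1,g_2$ define two of the arcs, the number of other squares meeting both is at most a constant times $L$ times the length of the set
$$
\{|g_1-g_2|\le4\eps\}.
$$
This length tends to $0$ with $\eps$, because $g_1-g_2$ does not vanish on the common domain. Hence, with $o(L)$ exceptions, $R\cap\Sigma$ is contained in a single arc. For such a square, all the possible points $v'$ are within height $\kappa\eps$ of one horizontal line. The corresponding points $v$ are within height $2\kappa\eps$ of that line, and have area at most $4\kappa\eps^2$.

\smallskip
\emph{The case $k>k_1$.} The segment from $T^{-k}v$ to $v$ contains $m\ge m_1$ crossings. The arc $T^{-k}(\gamma\setminus\{v'\})$ lies in one cell and leaves every compact subset of it. By Lemma~\ref{expand}(b), its length is at most $C_1\eps\rho^{-m}$. So $T^{-k}v$ belongs to the $C_1\eps\rho^{-m}$-neighborhood $Z_m$ of $\partial M$, and $\mu(Z_m)\le C_2\eps\rho^{-m}$.

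Let $Y_{k,m}$ be the set of $v\in U$ such that $T^{-k}v\in Z_m$ and the segment from $T^{-k}v$ to $v$ is regular and contains exactly $m$ crossings. By Lemma~\ref{expand}(c) there is $n_0$ such that every regular segment of length $n_0$ that begins in $U$ contains a crossing. Hence, for fixed $m$, a point cannot lie in both $T^{-k}Y_{k,m}$ and $T^{-k'}Y_{k',m}$ if $k'\ge k+n_0$. By the invariance of $\mu$,
$$
\sum_k\mu(Y_{k,m})=\sum_k\mu(T^{-k}Y_{k,m})\le n_0\,\mu(Z_m).
$$
Summing over $m\ge m_1$, we find that $Y=\bigcup_{m\ge m_1}\bigcup_kY_{k,m}$ satisfies
$$
|Y|\le C_3\,\eps\rho^{-m_1}.
$$
Almost every point of $U$ lies in at most four squares. So at most $40\,C_3\rho^{-m_1}L$ squares have $|Y\cap R|\ge\eps^2/10$.

\smallskip
In every square that has not been excluded, $|R\setminus R^u|\le(6\kappa+\frac1{10})\eps^2<\frac14\eps^2$. Thus the number of squares with $|R^u|\le\frac34\eps^2$ is at most
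$$
40\,C_3\rho^{-m_1}L+o(L).
$$
Since $m_1$ is arbitrary and $C_3$ does not depend on it, the claim follows.

\subsection*{Conclusion}
Let $R$ be good. An unstable arc joining its left and right sides meets transversally every stable arc joining its top and bottom. By (K2), almost every $v\in R^u$ has such an unstable arc $\gamma$ on which $f^u=f^s$ outside a set of length $0$. By (K2) again, for almost every $\tilde v\in R^s$, the stable arc of $\tilde v$ meets $\gamma$ outside that set. Hence
$$
f(\tilde v)=f^s(\tilde v)=f^u(v)=f(v).
$$
So $f$ is almost everywhere equal to one constant $c(R)\in\{0,1\}$ on $R^u\cup R^s$.

If $R_1,R_2$ are neighboring good squares, then each of $R_1^u$ and $R_2^u$ fills more than half of $R_1\cap R_2$. Therefore $c(R_1)=c(R_2)$. By the claim, all but $o(L)$ rows of the array consist entirely of good squares, and for large $L$ so does at least one column. It follows that $c(R)$ takes a single value $c_L$ on all but $o(L^2)$ squares. In any fixed subsquare of $U$, the set $\{f=c_L\}$ then has relative area at least $\frac34-o(1)$ as $L\to\infty$.

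Suppose that both $U\cap E$ and $U\setminus E$ had positive measure. By the Lebesgue density theorem, $U$ would contain a subsquare in which $E$ has relative area greater than $\frac9{10}$, and another in which the complement of $E$ does. For large $L$ the first forces $c_L=1$ and the second forces $c_L=0$. This contradiction proves Lemma~\ref{local}, and completes the proof of Theorem~\ref{main}.

\end{document}
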